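\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hT}{\widehat T}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\title[Hirzebruch--Kodaira for weighted projective spaces]
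{The Hirzebruch--Kodaira theorem\\ for weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\cX$ be a compact K\"ahler orbifold which is diffeomorphic, as an
orbifold, to a weighted projective space $\cP(w_0,\ldots,w_n)$. We prove that
$\cX$ is biholomorphic to $\cP(w_0,\ldots,w_n)$ whenever its canonical bundle
is not ample, and that this condition is automatic if $n$ is odd or $n=2$.
This extends the theorem of Hirzebruch and Kodaira to arbitrary weights. For
pairwise coprime weights and varieties with isolated quotient singularities,
a homeomorphism of the underlying spaces suffices. In particular, a normal
projective surface homeomorphic to a weighted projective plane is isomorphic
to it. We also obtain an equivariant version of Mumford's smoothness
criterion in every dimension: an isolated quasi-homogeneous rational
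singularity is smooth if its link is equivariantly diffeomorphic to a sphere
with a linear circle action.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. Orbifolds are connected and effective, and they may have
nontrivial isotropy along divisors. Bundles, canonical classes and integral
cohomology are understood in the orbifold sense. A homeomorphism
(respectively, diffeomorphism) of orbifolds is a homeomorphism of the
underlying spaces which lifts locally to equivariant homeomorphisms
(respectively, diffeomorphisms) of charts. We fix $n\geq2$ and integers
\[
 1\leq w_0\leq\cdots\leq w_n,\qquad \gcd(w_0,\ldots,w_n)=1,
\]
and put $|w|=\sum_iw_i$. We write
$\cP(w)=[(\CC^{n+1}\setminus\{0\})/\CC^*]$ for the weighted projective space
as an orbifold, and $\PP(w)$ for its underlying variety.

Hirzebruch and Kodaira \cite{HK} proved that a compact K\"ahler manifold
diffeomorphic to $\PP^n$ is biholomorphic to $\PP^n$, unless $n$ is even and
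the canonical bundle is ample. Novikov's theorem \cite{Novikov} allows a
homeomorphism in place of the diffeomorphism, and Yau \cite{Yau} removed the
exception. Brieskorn \cite{BrQ} proved the analogue of the theorem of
Hirzebruch and Kodaira for quadrics. For $\PP^n$ the proof has two steps.
Riemann--Roch determines the Hilbert function of the ample generator, and a
polarized manifold of degree one with $n+1$ independent sections is a
projective space; see also \cite{KO}.

The second step has no direct weighted counterpart. It rests on the fact that
an effective cycle of degree one is reduced and irreducible, whereas a
complete intersection in an orbifold may a priori have components of smaller
fractional degree. Nor does the Hilbert series characterize polynomial rings.
For example, the normal Gorenstein ring $\CC[x,y,z,v]/(xy-z^2)$, with weights
$(1,1,1,2)$, has Hilbert series $(1-t)^{-3}$.

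The weighted problem is also a problem about singularities. Mumford
\cite{Mumford} showed that a normal surface singularity whose link is a
sphere is smooth. This fails in all higher dimensions, already for
quasi-homogeneous rational hypersurface singularities \cite{BrS}. One
therefore asks which additional structure on the link detects smoothness.
McLean \cite{McLean} proved that the contact structure does so in dimension
three, and related the general case to Shokurov's conjecture on minimal log
discrepancies; Li and Zhou \cite{LZ} studied that conjecture for Fano cones.
For a quasi-homogeneous singularity the link carries a circle action. The
theorem of Hirzebruch and Kodaira treats the case where this action is free.

Other related results are the topological classification of weighted
projective spaces \cite{BFNR}, the characterization of weighted Sasakian
spheres by curvature due to He and Sun \cite{HS}, and the study of klt
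varieties homeomorphic to $\PP^n$ by Greb, Kebekus and Peternell \cite{GKP}.
To our knowledge, it was not known whether the theorem of Hirzebruch and
Kodaira holds for weighted projective spaces. We prove that it does.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\cX$ be a compact K\"ahler orbifold diffeomorphic to $\cP(w)$.
\begin{enumerate}[label=(\roman*)]
\item If $K_\cX$ is not ample, in particular if $\cX$ is Fano, then $\cX$ is
biholomorphic to $\cP(w)$.
\item The bundle $K_\cX$ is not ample in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $n$ is odd;
\item $n=2$;
\item $w_0=w_1=1$;
\item the diffeomorphism preserves the first Chern class up to sign.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (d) applies to every K\"ahler orbifold which is symplectomorphic or
deformation equivalent to $\cP(w)$. If the singularities are isolated, the
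hypothesis can be made purely topological.

\begin{theorem}\label{thm:top}
Suppose that the weights are pairwise coprime. Let $X$ be a normal projective
variety with only isolated quotient singularities, and assume that $X$ is
homeomorphic to $\PP(w)$. If $K_X$ is not ample, or if one of the conditions
{\rm(a)--(c)} holds, then $X\simeq\PP(w)$.
\end{theorem}

\begin{corollary}\label{cor:surface}
A normal projective surface homeomorphic to a weighted projective plane is
isomorphic to it.
\end{corollary}

A \emph{cone} will mean a normal affine variety $C=\Spec R$, where
$R=\bigoplus_{k\geq0}R_k$, $R_0=\CC$, and the $\CC^*$-action is effective. If
$o$ is the vertex, the link is $(C\setminus\{o\})/\RR_{>0}$, with the induced
action of $S^1$.

\begin{corollary}\label{cor:cone}
Let $C$ be a cone of dimension $n+1$ which is smooth away from its vertex.
Suppose that its link is $S^1$-equivariantly diffeomorphic to the unit sphere
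of a linear representation. If $C$ has rational singularities, or if
$\dim C$ is even or equal to three, then $C\simeq\CC^{n+1}$.
\end{corollary}

Two refinements are not proved here. For even $n\geq4$ and general weights we
do not exclude an ample canonical bundle; this is the case that Hirzebruch
and Kodaira left open for $\PP^n$. We also do not prove
Theorem~\ref{thm:main} for orbifold homeomorphisms with arbitrary weights,
where nonlinear similarities of the isotropy representations \cite{CS} would
have to be controlled.

\subsection{Proof strategy and the main mechanism}

Let $L$ be the ample generator of $\Pic(\cX)$ and let $R$ be its section
ring. We want to show that $R$ is a polynomial ring. As in \cite{HK}, index
theory gives
\[
 K_\cX\simeq L^{-|w|},\qquad
 \sum_k(\dim R_k)t^k=\prod_i(1-t^{w_i})^{-1}.
\]

The next step uses the bundle $T_\cX\oplus\Omega_\cX$. It is the complexified
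real tangent bundle, so its twisted Euler characteristics are again those of
$\cP(w)$. Serre duality turns this into a relation between two twists of
$T_\cX$, and Akizuki--Nakano vanishing bounds each Euler characteristic by a
number of sections. If $n$ is even, the two terms occur with the same sign,
and we obtain a derivation of $R$ of negative degree. If $n$ is odd, the
signs are opposite. We correct this by restricting to a divisor of minimal
degree, whose singularities turn out to be irrelevant.

When no weight is too large compared with the others, the derivation has
degree at most $-w_n$. Its orbits approach orbifold points at infinity, and
the orders of these points force it to move the vertex. This is a weighted
version of the theorems of Mori--Sumihiro \cite{MS} and Wahl \cite{Wahl}.

When $w_n$ is large, we study instead the orders of sections at the point
with isotropy of order $w_n$. A section of excessive order defines a
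multiplier ideal. Nadel vanishing and a finite-difference identity show that
this ideal is principal, with a generator of impossible degree. The use of
difference operators on a range of vanishing is classical; a multivariable
version, leading to products of projective spaces, is given by Watanabe
\cite{Watanabe}.

\subsection{Organization}

Section~\ref{sec:prelim} collects the preliminaries.
Section~\ref{sec:compare} compares Euler characteristics, and
Section~\ref{sec:canonical} determines the canonical class. The lemma on
derivations is proved in Section~\ref{sec:derivation}.
Sections~\ref{sec:balanced} and~\ref{sec:dominant} treat the two ranges of
weights, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries on orbifolds and graded rings}\label{sec:prelim}

Write $\cP=\cP(w)$. Let $S=\CC[X_0,\ldots,X_n]$ with $\deg X_i=w_i$, and put
\[
 h(k)=\dim S_k,\qquad
 \Pi(t)=\prod_{i=0}^n(1-t^{w_i})=\sum_{l=0}^{|w|}\pi_lt^l.
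\]
Thus $\sum_kh(k)t^k=1/\Pi(t)$. We have $K_\cP=\OO(-|w|)$ and
\begin{equation}\label{eq:chiP}
 \chi(\cP,\OO(k))=h(k)+(-1)^nh(-k-|w|)\qquad(k\in\ZZ);
\end{equation}
see \cite[\S1.4]{Dolgachev}. If $u=c_1(\OO(1))$, then $H^2(\cP,\ZZ)=\ZZ u$
and $H^*(\cP,\QQ)=\QQ[u]/(u^{n+1})$. The Euler sequence gives
$p_1(\cP)=(\sum_iw_i^2)u^2$.

\subsection{Vanishing theorems}

Harmonic theory applies on a compact K\"ahler orbifold $\cX$ of dimension $n$
\cite{Baily1,Baily2}. We use the Hodge decomposition, Serre duality, and the
Kodaira--Akizuki--Nakano theorem:
\begin{equation}\label{eq:KAN}
 H^q(\cX,\Omega^p_\cX\otimes A)=0
 \qquad(A\text{ ample},\ p+q>n).
\end{equation}
We also use Nadel's theorem. If $\cX$ is projective, $\Delta$ is an effective
$\QQ$-divisor, and $A$ is a line bundle with $A-K_\cX-\Delta$ ample, then
\begin{equation}\label{eq:Nadel}
 H^q(\cX,A\otimes\cJ(\Delta))=0\qquad(q>0).
\end{equation}
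Here the multiplier ideal is computed in the charts. As for manifolds
\cite[Theorem~9.4.8]{Lazarsfeld}, this follows from Kawamata--Viehweg
vanishing on a log resolution. For an orbifold the latter is the usual
theorem for a klt pair on the underlying variety; compare \cite{MO}.

\subsection{The associated cone}

\begin{lemma}\label{lem:cone}
Let $\cX$ be a compact K\"ahler orbifold with an orbifold homeomorphism to
$\cP$. After composing it with complex conjugation if necessary, the
following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The homeomorphism preserves orientations, $\chi(\OO_\cX)=1$, and
$\Pic(\cX)=\ZZ L$ for an ample line bundle $L$ with $c_1(L)=u$.
\item The ring $R=\bigoplus_{k\geq0}H^0(\cX,L^k)$ defines a cone $C$ of
dimension $n+1$. The complement $C^\circ$ of the vertex is smooth, and
$\cX=[C^\circ/\CC^*]$.
\item Every point of $C^\circ$ has stabilizer of order at most $w_n$. The
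fixed locus in $C$ of a root of unity $\zeta$ has dimension
$n_\zeta=\#\{i\mid\zeta^{w_i}=1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Complex conjugation changes the sign of $u$, so we may assume that $u$ is a
K\"ahler class on $\cX$. Then $u^n$ is positive for both complex
orientations. The powers of $u$ span the rational cohomology, so
$H^q(\cX,\OO_\cX)=0$ for $q>0$. The exponential sequence gives (i).

The character by which an isotropy group acts on the fibre of $L$ is the
restriction of $u$ to that group. It is faithful, because this is so on
$\cP$. Hence the complement of the zero section in $L^{-1}$ is a manifold.
By Baily's embedding theorem it is the punctured cone $C^\circ$; see
\cite{Baily2} and \cite[\S2]{RT}. This proves (ii). The homeomorphism
preserves the isotropy groups and the dimensions of their strata, which gives
(iii).
\end{proof}

We keep this notation from now on, and write $E(k)=E\otimes L^k$. An isotropy
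group of order $d$ is identified with $\mu_d$ through its action on the fibre
of $L$.

\subsection{Finite differences}

\begin{lemma}\label{lem:difference}
For every coherent sheaf $\mathcal F$ on $\cX$ and every $k\in\ZZ$,
\[
 \sum_{l=0}^{|w|}\pi_l\,\chi(\cX,\mathcal F(k-l))=0.
\]
\end{lemma}
\begin{proof}
Let $M$ be a finitely generated graded $R$-module defining $\mathcal F$, and
fix a root of unity $\zeta$. The homogeneous generators $f$ of $R$ with
$\zeta^{\deg f}\neq1$ cut out the fixed locus of $\zeta$. Adding $n_\zeta$
suitable homogeneous elements, we obtain a list whose only common zero is the
vertex. The module $M$ is finite over the polynomial ring on this list.
Therefore its Hilbert series has a pole of order at most $n_\zeta$ at
$\zeta$.

Since $\Pi$ vanishes to order $n_\zeta$ at $\zeta$, the product of $\Pi$ with
the Hilbert series is a Laurent polynomial. This proves the identity for
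$k\gg0$. The function $k\mapsto\chi(\mathcal F(k))$ is a quasi-polynomial on
all of $\ZZ$ by \cite[Theorem~4.4.3]{BH}, so the identity holds for every $k$.
\end{proof}

\section{Comparison of Euler characteristics}\label{sec:compare}

The hypotheses of the two main theorems enter only through Lemma~\ref{lem:cone}
and the following properties.

\begin{definition}\label{def:type}
Let $\cX$ be as in Lemma~\ref{lem:cone}. We say that $\cX$ is \emph{of type
$w$} if there is an integer $j$ satisfying the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item $K_\cX\simeq L^{-|w|-2j}$, and $p_1(\cX)=(\sum_iw_i^2)u^2$ in rational
cohomology.
\item For every $k\in\ZZ$,
\begin{align*}
 \chi(\cX,L^k)&=\chi(\cP,\OO(k+j)),\\
 \chi\bigl(\cX,(T_\cX\oplus\Omega_\cX)(k)\bigr)
 &=\chi\bigl(\cP,(T_\cP\oplus\Omega_\cP)(k+j)\bigr).
\end{align*}
\item Suppose that $w_{n-1}<w_n$, and let $p$ be the point with isotropy
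group $\mu_{w_n}$. There is a subset $F\subseteq\{0,\ldots,n-1\}$ of even
cardinality such that the weights of $T_p\cX$ modulo $w_n$ are $-w_i$ for
$i\in F$ and $w_i$ for the other $i<n$, and
\[
 \sum_{i\in F}w_i\equiv-j\pmod{w_n}.
\]
\end{enumerate}
\end{definition}

\subsection{Diffeomorphisms}

\begin{proposition}\label{prop:smooth}
A compact K\"ahler orbifold diffeomorphic to $\cP$ is of type $w$.
\end{proposition}
\begin{proof}
Regard $\cX$ and $\cP$ as two complex structures on one oriented smooth
orbifold. The statement about $p_1$ is then clear. Each complex structure
defines a spin$^c$ structure, with graded spinor bundle $\Lambda^\bullet T$
and determinant $K^{-1}$. We deform the two Riemannian metrics into each
other. The two irreducible Clifford modules then differ by a line bundle,
namely the bundle of Clifford-linear maps between them. Their gradings
correspond because the orientations agree. Thus, for some $j\in\ZZ$,
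\begin{equation}\label{eq:spinors}
 \Lambda^\bullet T_\cX\simeq\Lambda^\bullet T_\cP\otimes\OO(j)
\end{equation}
as smooth graded Clifford modules. Comparing the determinants of the spin$^c$
structures gives (T1).

For a holomorphic bundle $E$, the number $\chi(E)$ is the index of
$\bar\partial+\bar\partial^*$ with coefficients in $E$. Up to a constant
factor, its symbol is Clifford multiplication on $\Lambda^\bullet T\otimes E$.
The index therefore depends only on the spin$^c$ structure and on the smooth
bundle $E$. For either complex structure, $T\oplus\Omega$ is smoothly
isomorphic to the complexified real tangent bundle. This proves (T2).

The representations $T_p\cX$ and $T_p\cP$ are isomorphic as oriented real
representations. Hence the first is obtained from the second by conjugating
the coordinates in a subset $F$. If some $w_i$ equals $w_n/2$, conjugating
that coordinate does not change the representation, and we may choose $F$ of
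even cardinality. Otherwise the group of equivariant real automorphisms is a
product of complex general linear groups. It is connected, so the orientation
forces $F$ to have even cardinality.

Put $s=\sum_{i\in F}w_i$, and take the supertrace of a primitive $w_n$-th
root of unity $\zeta$ on the fibre of \eqref{eq:spinors} at $p$. Since
$1-\zeta^{-a}=-\zeta^{-a}(1-\zeta^a)$, we obtain
\[
 \zeta^{-s}\prod_{i<n}(1-\zeta^{w_i})=\zeta^j\prod_{i<n}(1-\zeta^{w_i}).
\]
The product is nonzero, and (T3) follows.
\end{proof}

\subsection{Homeomorphisms}

We recall the topological rigidity of free representations.

\begin{lemma}[Atiyah--Bott, Milnor, Wall]\label{lem:lens}
Let $\mu_d$ act on $V=\CC^n$ and $V'=\CC^n$ with weights $a_l$ and $a'_l$,
all coprime to $d$. Suppose that there is an orientation-preserving
equivariant homeomorphism between invariant neighbourhoods of the origins.
Then, after reordering, $a_l\equiv\varepsilon_la'_l\pmod d$, where
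$\varepsilon_l=\pm1$ and $\prod_l\varepsilon_l=1$.
\end{lemma}
\begin{proof}
We may assume $d\geq3$. The $G$-signature formula holds for tame semifree
topological actions \cite[\S14B]{Wall}; see also \cite{Schultz}. Apply it to
the one-point compactification of $V'$, using $V$ as a chart at the origin.
It gives
\[
 \prod_l\frac{1+\zeta^{a_l}}{1-\zeta^{a_l}}
 =\prod_l\frac{1+\zeta^{a'_l}}{1-\zeta^{a'_l}}
 \qquad(\zeta\in\mu_d,\ \zeta\neq1).
\]
The proof of \cite[Theorem~7.27]{AB} deduces from these equalities that the
weights agree up to sign and order. For primitive $\zeta$ both sides are
nonzero, so the product of the signs is one.
\end{proof}

\begin{proposition}\label{prop:top}
Suppose that the weights are pairwise coprime. Let $X$ be a normal projective
variety with isolated quotient singularities which is homeomorphic to
$\PP(w)$. Then the orbifold $\cX$ associated with $X$ is of type $w$.
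\end{proposition}
\begin{proof}
The singular points are the points with nontrivial local fundamental group.
The homeomorphism matches them and lifts to the universal covers of their
punctured neighbourhoods. It is therefore an orbifold homeomorphism, and
Lemma~\ref{lem:cone} applies. There is one singular point $p_m$ for each
$w_m>1$. By Lemma~\ref{lem:lens}, the tangent weights $a_l$ at $p_m$ are
obtained from $(w_l)_{l\neq m}$ by changing the signs in a set $F_m$ of even
cardinality. Put $s_m=\sum_{l\in F_m}w_l$.

\smallskip\noindent
\emph{Step 1: characteristic classes.}
Let $U$ be the smooth locus of $X$. Its complement has real codimension
$2n\geq4$, so $H^2(U,\ZZ)=\ZZ u$. The second Stiefel--Whitney class of $U$ is
a topological invariant. Hence $K_\cX\simeq L^{-|w|-2j}$ for an integer $j$.
Comparing the characters at $p_m$ gives
\begin{equation}\label{eq:twice}
 2j\equiv-2s_m\pmod{w_m}.
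\end{equation}

The restriction $H^q(\cX,\QQ)\to H^q(U,\QQ)$ is injective for $q<2n$. By the
topological invariance of rational Pontryagin classes \cite{Novikov,KS}, the
Pontryagin classes of $\cX$ and $\cP$ agree in these degrees. Suppose that
$n$ is even. The orbifold signature theorem \cite{KawSig} expresses the
signature as the integral of the $L$-class plus contributions of the
singular points. These contributions depend only on the oriented real
isotropy representations, so they agree for $\cX$ and $\cP$. The coefficient
of $p_{n/2}$ in the $L$-polynomial is nonzero. Thus the top Pontryagin
classes agree as well, and (T1) holds.

\smallskip\noindent
\emph{Step 2: Riemann--Roch.}
For $E=\OO$ or $E=T\oplus\Omega$, Kawasaki's formula \cite{KawRR} reads
\[
 \chi(\cX,E(k))
 =\int_\cX\operatorname{ch}(E)\,e^{(k+j+|w|/2)u}\widehat A(\cX)
 +\sum_m\frac1{w_m}\sum_{\zeta\in\mu_{w_m}\setminus\{1\}}
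 \frac{\zeta^k\operatorname{tr}(\zeta|E_{p_m})}
      {\prod_{l\neq m}(1-\zeta^{-a_l})}.
\]
Both $\operatorname{ch}(E)$ and $\widehat A$ are polynomials in the
Pontryagin classes. Hence the integral equals the corresponding integral for
$E(k+j)$ on $\cP$. The traces are also the same as on $\cP$, and
\[
 \frac{\zeta^k}{\prod_{l\neq m}(1-\zeta^{-a_l})}
 =\frac{\zeta^{k-s_m}}{\prod_{l\neq m}(1-\zeta^{-w_l})}.
\]
Thus (T2) and (T3) follow once we know that $j\equiv-s_m\pmod{w_m}$ for every
$m$. For odd $w_m$ this is \eqref{eq:twice}.

\smallskip\noindent
\emph{Step 3: the even weight.}
At most one weight $d=w_m$ is even. Suppose that $j\equiv-s_m+d/2\pmod d$.
By Step~2, the integer $\Delta(k)=\chi(\cX,L^k)-\chi(\cP,\OO(k+j))$ equals
\[
 -\frac2d\sum_{\zeta^{d/2}=-1}
 \frac{\zeta^{k+j}}{\prod_{l\neq m}(1-\zeta^{-w_l})}.
\]
Let $\zeta_0$ be a root of unity whose order is the largest power of two
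dividing $d$. Then $\zeta_0^{d/2}=-1$, and orthogonality of the characters of
$\mu_{d/2}$ gives
\[
 \sum_{k=0}^{d/2-1}\Delta(k)\zeta_0^{-k}
 =-\frac{\zeta_0^{\,j}}{\prod_{l\neq m}(1-\zeta_0^{-w_l})}.
\]
The left side is an algebraic integer. The weights $w_l$ with $l\neq m$ are
odd, so each factor of the denominator has norm two in $\QQ(\zeta_0)$. This
is a contradiction.
\end{proof}

\section{The canonical class}\label{sec:canonical}

\begin{proposition}\label{prop:canonical}
Let $\cX$ be of type $w$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $j=0$. In this case $K_\cX\simeq L^{-|w|}$, and for every $k\in\ZZ$,
\begin{equation}\label{eq:hilbert}
 \dim R_k=h(k),\qquad H^1(\cX,L^k)=0.
\end{equation}
\item $n$ is even, $n\geq4$, $w_1>1$, and $K_\cX\simeq L^{|w|+2i}$ for an
integer $i>0$ with $h(i)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (T2) and \eqref{eq:chiP},
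\[
 1=\chi(\OO_\cX)=h(j)+(-1)^nh(-j-|w|).
\]
Hence either $j\geq0$, or $n$ is even and $i=-j-|w|\geq0$ satisfies $h(i)=1$.

If $j>0$, then both $L^j$ and $K_\cX^{-1}\otimes L^{-j}=L^{|w|+j}$ are ample.
So all cohomology groups of $L^{-j}$ vanish. This contradicts
$\chi(\cX,L^{-j})=\chi(\OO_\cP)=1$. If $j=0$, then \eqref{eq:hilbert} follows
from Kodaira vanishing, (T2), and the assumption $n\geq2$.

In the remaining case $K_\cX\simeq L^{|w|+2i}$ is ample. We show that
$i\neq0$. The orbifold $\cX$ has a K\"ahler--Einstein metric by the orbifold
version of the Aubin--Yau theorem \cite[\S5.2]{BG}. The pointwise computation
of \cite{Yau} then gives
\[
 \bigl(2(n+1)c_2-nc_1^2\bigr)u^{n-2}\geq0.
\]
Since $2c_2=c_1^2-p_1$, this says that
$(|w|+2i)^2\geq(n+1)\sum_lw_l^2$. If $i=0$, the Cauchy--Schwarz inequality
forces all weights to be equal, and hence equal to one. Then $\cX$ is a
manifold homeomorphic to $\PP^n$ with ample canonical bundle, contrary to
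\cite{Yau}.

Thus $i>0$. If $w_1=1$, then $h(i)\geq2$, which is impossible. If $n=2$, then
$c_1^2=p_1+2c_2$, and $\int c_2$ is the orbifold Euler number. Hence
$c_1(\cX)^2=c_1(\cP)^2$, which would give $i=0$. This proves (ii).
\end{proof}

\section{A lemma on derivations}\label{sec:derivation}

This section does not use the orbifold $\cX$. The ring below need not be
normal.

\begin{lemma}\label{lem:slice}
Let $A=\bigoplus_{k\geq0}A_k$ be a finitely generated graded domain with
$A_0=\CC$, and let $e\geq1$. Suppose that every point of $\Spec A$ other than
the vertex has stabilizer of order at most $e$. If $\delta$ is a nonzero
derivation of $A$ of degree $-e$, then $\delta z=1$ for some $z\in A_e$.
Consequently, some automorphism of $\Spec A$ moves the vertex.
\end{lemma}
\begin{proof}
Since $\delta$ lowers degrees, it is locally nilpotent. For a nonzero
homogeneous element $f$, let $\nu(f)$ be the degree in $t$ of
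$\exp(t\delta)f$. Then
\begin{equation}\label{eq:nu}
 \nu(f)\leq\frac{\deg f}{e}.
\end{equation}
Choose finitely many homogeneous generators of $A$ of positive degree. Let
$\gamma$ be the maximum of $\nu(f)/\deg f$ over these generators, attained at
$f_0$. We have $\gamma>0$ because $\delta\neq0$. Since $\exp(t\delta)$ is a
ring homomorphism, $\nu(f)\leq\gamma\deg f$ for every nonzero homogeneous $f$.

Choose a point $x$ at which $\delta^{\nu(f_0)}f_0$ does not vanish. For
$f\in A_k$, let $\varphi(f)$ be the coefficient of $t^{\gamma k}$ in
$(\exp(t\delta)f)(x)$; it is zero if $\gamma k\notin\ZZ$. The bound on $\nu$
shows that $\varphi$ is multiplicative. It therefore defines a point
$y\in\Spec A$. This point is not the vertex, since $\varphi(f_0)\neq0$.

Let $d$ be the denominator of $\gamma$. As $\varphi(A_k)=0$ unless $d$
divides $k$, the group $\mu_d$ fixes $y$. Hence $d\leq e$, and
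$\gamma\geq1/d\geq1/e$. Together with \eqref{eq:nu} this gives $\gamma=1/e$.
Thus $\delta^{\nu(f_0)}f_0$ is a nonzero element of $A_0=\CC$, and a scalar
multiple of $\delta^{\nu(f_0)-1}f_0$ is the required element $z$. Finally,
$\exp(\delta)z=z+1$, so $\exp(\delta)$ moves the vertex.
\end{proof}

\section{Balanced weights}\label{sec:balanced}

In this section and the next, $\cX$ is of type $w$ with $j=0$. If all weights
are one, then $\cX\simeq\PP^n$ by \cite{KO}. We therefore assume that
$w_0<w_n$. Put
\[
 r=\begin{cases}
 |w|,&n\text{ even},\\
 |w|-w_0,&n\text{ odd}.
 \end{cases}
\]

If $n$ is even, set $Z=\cX$, $A=R$ and $\bar S=S$. If $n$ is odd, choose a
nonzero $x_0\in R_{w_0}$, let $Z$ be its divisor, and set $A=R/(x_0)$ and
$\bar S=S/(X_0)$. In the odd case $Z$ is reduced and irreducible, because
$\Pic(\cX)=\ZZ L$ and $R_k=0$ for $0<k<w_0$. Its inverse image in $C^\circ$
is then reduced and irreducible, since $\CC^*$ is connected. By
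\eqref{eq:hilbert}, in both cases
\[
 A=\bigoplus_{k\in\ZZ}H^0(Z,L^k|_Z),
\]
and $A$ is a domain. We do not assume that $Z$ is smooth.

Let $\hT$ be the bundle on $\cX$ defined by the equivariant bundle
$T_{C^\circ}$. There is an exact sequence
\begin{equation}\label{eq:euler}
 0\longrightarrow\OO_\cX\longrightarrow\hT\longrightarrow T_\cX
 \longrightarrow0,
\end{equation}
and the sections of $\hT(k)$ are the vector fields of degree $k$ on
$C^\circ$. The corresponding bundle on $\cP$ is
$\hT_\cP=\bigoplus_i\OO(w_i)$.

\begin{lemma}\label{lem:sections}
For $0<e<r$,
\[
 h^0\bigl(Z,\hT(-e)|_Z\bigr)+h^0\bigl(Z,\hT(e-r)|_Z\bigr)
 \geq\sum_{i=0}^n\bigl(\dim\bar S_{w_i-e}+\dim\bar S_{w_i+e-r}\bigr).
\]
\end{lemma}
\begin{proof}
For $e\in\ZZ$ put
\[
 a(e)=\chi(\cX,\hT(-e))-\chi(\cP,\hT_\cP(-e)).
\]
By (T2) and \eqref{eq:euler}, the Euler characteristic of
$(\hT\oplus\hT^*)(-e)$ is the same on $\cX$ and on $\cP$. On both orbifolds
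Serre duality gives $\chi(\hT^*(-e))=(-1)^n\chi(\hT(e-|w|))$. Hence
\begin{equation}\label{eq:symmetry}
 a(e)+(-1)^na(|w|-e)=0.
\end{equation}
Define $b(e)=a(e)$ if $n$ is even, and $b(e)=a(e)-a(e+w_0)$ if $n$ is odd.
In both cases
\begin{equation}\label{eq:antisymmetry}
 b(e)+b(r-e)=0.
\end{equation}
For even $n$ this is \eqref{eq:symmetry}. For odd $n$, we have
$b(r-e)=a(|w|-w_0-e)-a(|w|-e)=a(e+w_0)-a(e)$.

Now let $0<e<r$. If $n$ is odd, we use the exact sequence
\begin{equation}\label{eq:restriction}
 0\longrightarrow\hT(-e-w_0)\longrightarrow\hT(-e)
 \longrightarrow\hT(-e)|_Z\longrightarrow0.
\end{equation}
Since $\chi(\cP,\OO(k))=h(k)$ for $k>-|w|$, we obtain in both cases
\begin{equation}\label{eq:chiZ}
 \chi\bigl(Z,\hT(-e)|_Z\bigr)=b(e)+\sum_i\dim\bar S_{w_i-e}.
\end{equation}

For $0<l<|w|$, we have $T_\cX(-l)\simeq\Omega^{n-1}_\cX(|w|-l)$. By
\eqref{eq:KAN}, its cohomology vanishes in degrees at least two. All
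cohomology groups of $L^{-l}$ vanish. Thus $H^q(\cX,\hT(-l))=0$ for $q\geq2$.
Using \eqref{eq:restriction} when $n$ is odd, we conclude that
$H^q(Z,\hT(-e)|_Z)=0$ for $q\geq2$. Therefore
\[
 h^0\bigl(Z,\hT(-e)|_Z\bigr)\geq\chi\bigl(Z,\hT(-e)|_Z\bigr).
\]
Add this inequality for $e$ and for $r-e$, and apply
\eqref{eq:antisymmetry} and \eqref{eq:chiZ}.
\end{proof}

\begin{proposition}\label{prop:balanced}
If $r\geq2w_n$, then $R\simeq S$ as graded rings.
\end{proposition}
\begin{proof}
For $e=w_n$ the right side of Lemma~\ref{lem:sections} is positive. Hence
$\hT(-e)|_Z$ has a nonzero section for some $e\in\{w_n,r-w_n\}$. In either
case $e\geq w_n$. The differentials of the elements of $R$ span the cotangent
spaces of $C^\circ$, so this section defines a nonzero derivation $R\to A$ of
degree $-e$. If $n$ is odd, it annihilates $x_0$, because $w_0<e$. Thus we
have a nonzero derivation of $A$ of degree $-e$.

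By Lemmas~\ref{lem:cone}(iii) and~\ref{lem:slice}, an automorphism of
$\Spec A$ sends the vertex to a point of $C^\circ$. Since $C^\circ$ is smooth
of dimension $n+1$, the embedding dimension of $\Spec A$ at the vertex is at
most $n+1$. The embedding dimension of $C$ at the vertex is therefore at most
$n+2$.

Suppose that it equals $n+2$. Then $R=\CC[y_0,\ldots,y_{n+1}]/(f)$, where the
$y_i$ are homogeneous of positive degree and $f$ is homogeneous with no
linear terms. By \eqref{eq:hilbert},
\[
 (1-t^{\deg f})\prod_{i=0}^n(1-t^{w_i})=\prod_{i=0}^{n+1}(1-t^{\deg y_i}).
\]
A product of factors $1-t^a$ determines the multiset of exponents. Hence
$\deg y_i=\deg f$ for some $i$. The variable $y_i$ cannot occur in $f$, so
$C$ is singular along the $y_i$-axis. This contradicts the smoothness of
$C^\circ$.

Thus $R$ is a polynomial ring. By \eqref{eq:hilbert}, its generators have
degrees $w_0,\ldots,w_n$.
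\end{proof}

\section{A dominant weight}\label{sec:dominant}

We retain the assumptions of Section~\ref{sec:balanced} and suppose now that
$r<2w_n$. Put $\sigma=w_0+\cdots+w_{n-1}$. Then
\begin{equation}\label{eq:dominant}
 \sigma<w_n\quad(n\text{ even}),\qquad
 \sigma<w_n+w_0\quad(n\text{ odd}).
\end{equation}
In particular $w_{n-1}<w_n$. Let $p$ be the point with isotropy group
$\mu_{w_n}$.

\begin{lemma}\label{lem:weights}
The weights of $T_p\cX$ are $w_0,\ldots,w_{n-1}$.
\end{lemma}
\begin{proof}
Suppose that the set $F$ in (T3) is nonempty. Since $j=0$, we have
$\sum_{i\in F}w_i\geq w_n$. For even $n$ this contradicts
\eqref{eq:dominant}. For odd $n$, the weights with indices in
$\{0,\ldots,n-1\}\setminus F$ have sum less than $w_0$. Hence $F$ has $n$
elements, although its cardinality is even.
\end{proof}

Choose coordinates $u_0,\ldots,u_{n-1}$ on a chart at $p$ in which
$\mu_{w_n}$ acts linearly with these weights. After an equivariant
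trivialization of $L$, a section $s\in R_k$ is a power series in the $u_i$.
Give $u_i$ the weight $w_i$. Every monomial of $s$ has weight congruent to
$k$ modulo $w_n$. For $s\neq0$, let $\ord(s)$ be the least weight that
occurs. We call the part of $s$ of that weight its \emph{initial form}.

\begin{lemma}\label{lem:order}
Every nonzero $s\in R_k$ satisfies $\ord(s)\leq k$.
\end{lemma}
\begin{proof}
Suppose not, and choose a counterexample with $k$ minimal. Then $k>0$ and
$\ord(s)\geq k+w_n$. Let $D$ be the divisor of $s$. Choose a rational number
$0<c<1$ with $(1-c)(k+w_n)<1$, and put
\[
 J=\bigoplus_lH^0\bigl(\cX,\cJ(cD)(l)\bigr),\qquad
 Q(t)=\Pi(t)\sum_l(\dim J_l)t^l.
\]
Then $J$ is a homogeneous ideal of $R$. It contains $s$, since
$\cJ(cD)\supseteq\cJ(D)=\OO_\cX(-D)$.

\smallskip\noindent
\emph{Step 1: $Q$ is a polynomial of degree less than $k$.}
By \eqref{eq:Nadel}, we have $\dim J_l=\chi(\cJ(cD)(l))$ whenever
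$l+|w|>ck$. For $l\geq k$, the coefficient of $t^l$ in $Q$ is therefore
\[
 \sum_{i=0}^{|w|}\pi_i\,\chi\bigl(\cJ(cD)(l-i)\bigr).
\]
This is zero by Lemma~\ref{lem:difference}.

\smallskip\noindent
\emph{Step 2: $J_l=0$ for $l\leq k-w_0$.}
The monomial valuation $\ord$ has log discrepancy $\sigma$ on the chart.
Hence every nonzero $g\in J_l$ satisfies
\[
 \ord(g)+\sigma>c\ord(s)>k+w_n-1.
\]
By \eqref{eq:dominant}, it follows that
$\ord(g)\geq k+w_n-\sigma>k-w_0$. If $l<k$, the minimality of $k$ gives
$l\geq\ord(g)$. This proves the claim.

\smallskip\noindent
\emph{Step 3: conclusion.}
Since $\Pi(t)\equiv1\pmod{t^{w_0}}$, Steps 1 and 2 give
\[
 Q(t)=\sum_{k-w_0<l<k}(\dim J_l)t^l.
\]
The ring $R/J$ has dimension at most $n$ and Hilbert series $(1-Q)/\Pi$. As
$\Pi$ vanishes to order $n+1$ at $t=1$, we have $Q(1)=1$. Thus $Q=t^l$ for
some $l$ with $k-w_0<l<k$.

Choose a nonzero $g\in J_l$. The ideals $(g)\subseteq J$ have the same
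Hilbert series, so they are equal. Hence $s=gf$ for a nonzero
$f\in R_{k-l}$. But $0<k-l<w_0$, so $R_{k-l}=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:dominant}
If $r<2w_n$, then $R\simeq S$ as graded rings.
\end{proposition}
\begin{proof}
Let $S'=\CC[u_0,\ldots,u_{n-1}]$, graded by weight. By Lemma~\ref{lem:order},
the orders of the nonzero elements of $R_k$ have the form $k-iw_n$ with
$i\geq0$. Taking initial forms therefore gives an injection
\[
 \operatorname{gr}_{\ord}R_k\longrightarrow\bigoplus_{i\geq0}S'_{k-iw_n}.
\]
Both sides have dimension $h(k)$, so it is bijective. In particular, for
$i<n$ there is $x_i\in R_{w_i}$ with initial form $u_i$, and there is
$x_n\in R_{w_n}$ with initial form $1$.

Let $\sum_iG_i(X_0,\ldots,X_{n-1})X_n^i$ be a nonzero homogeneous element of
$S$, and let $i_0$ be the largest index with $G_{i_0}\neq0$. Its value at
$(x_0,\ldots,x_n)$ has initial form $G_{i_0}(u_0,\ldots,u_{n-1})$, and so is
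nonzero. Thus $X_i\mapsto x_i$ defines an injection $S\to R$ of graded rings.
It is an isomorphism by \eqref{eq:hilbert}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:top}]
By Proposition~\ref{prop:smooth} or Proposition~\ref{prop:top}, the orbifold
$\cX$ is of type $w$. In case (ii) of Proposition~\ref{prop:canonical}, the
canonical bundle is ample and each of the conditions (a)--(d) fails. Under
any of our hypotheses we therefore have $j=0$, and $\cX$ is Fano. If all
weights are one, then $R\simeq S$ by \cite{KO}. Otherwise the same conclusion
follows from Propositions~\ref{prop:balanced} and~\ref{prop:dominant}. Hence
\[
 \cX=[C^\circ/\CC^*]\simeq[(\CC^{n+1}\setminus\{0\})/\CC^*]=\cP(w).
\]
Passing to the underlying varieties gives Theorem~\ref{thm:top}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
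Every weighted projective plane is isomorphic, as a variety, to one with
pairwise coprime weights \cite[\S1.3]{Dolgachev}. A normal surface
homeomorphic to it has finite local fundamental groups. Its singularities are
therefore quotient singularities \cite{Mumford,BrR}, and they are isolated.
Now apply Theorem~\ref{thm:top} with $n=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
The circle acts effectively and without fixed points on the link. Hence the
linear representation is, as a real representation, $\CC^{n+1}$ with positive
weights $w_i$ whose greatest common divisor is one. The projective orbifold
$\cX=[(C\setminus\{o\})/\CC^*]$ is then diffeomorphic to $\cP(w)$. The
diffeomorphism identifies the two circle bundles, so the tautological ample
line bundle on $\cX$ is the generator $L$. Since $C$ is normal, its
coordinate ring is the section ring $R$ of $L$.

In case (ii) of Proposition~\ref{prop:canonical}, the dimension $n+1$ is odd
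and at least five. Moreover, $H^n(\cX,L^k)\neq0$ for $k=|w|+2i>0$. The top
local cohomology of $R$ is then nonzero in a positive degree, so the vertex
is not a rational singularity \cite{Flenner}. Our hypotheses exclude this
case. Thus $j=0$, and $R\simeq S$ as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
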